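\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MM}{{\mathcal M}}
\newcommand{\MZ}{{\mathcal M}(Z)}
\newcommand{\Mhat}{\widehat{\mathcal M}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\ $\diamond$\par\medskip}

\begin{document}

\title{Maximal Moebius fillings without the antipodal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas proved that every quasi-metric antipodal space $Z$ is, with its exact cross-ratio, the boundary of a canonical maximal Gromov hyperbolic space $\MZ$. This yields an equivalence of categories, which extends to all antipodal spaces and maximal Gromov product spaces.

We give a short, self-contained proof of these results, including the description of injective hulls and tangent spaces. We regard $\MZ$ as the fixed point set of a conjugation operator, as in the theory of tight spans. An averaging iteration of Dress replaces Biswas's differential equation, and one formula for Gromov products gives both the boundary and the hyperbolicity of $\MZ$. The hyperbolicity constant obtained is optimal.
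\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

The Gromov products $(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$ of a hyperbolic space $X$ determine a cross-ratio on $\partial X$ up to a bounded factor. The fillings of Bonk--Schramm \cite{BoS} and Buyalo--Schroeder \cite{BuS} go back from a boundary to a space, with errors of the same kind. When the Gromov products extend continuously to the boundary, the cross-ratio is defined exactly, and one can ask for a filling which reproduces it. For ultrametric boundaries a tree does this \cite{BeS}. Building on his work on CAT(-1) spaces \cite{B15}, Biswas \cite{B24} solved the problem for all quasi-metric antipodal spaces. The purpose of this note is to give a simpler proof of his theorems.

\medskip

An {\it antipodal space} is a compact metrizable space $Z$ with a continuous symmetric function $\alpha$ on $Z\times Z$, positive off the diagonal and zero on it, such that $\max_\eta\alpha(\xi,\eta)=1$ for every $\xi$. Its {\it Moebius space} $\MZ$ consists of all such functions with the same cross-ratio as $\alpha$. The metric on $\MZ$ is recalled in section 2. Following \cite{B24}, we assume that antipodal spaces, and hence the boundaries to which we apply the construction, have at least four points.

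\begin{theorem}\label{T1}
For every antipodal space $Z$, the space $\MZ$ is proper, geodesic, geodesically complete, unbounded, contractible and injective.
\end{theorem}

A {\it Gromov product space} is a proper, geodesic, geodesically complete space with a compactification to which the Gromov products extend continuously (Definition \ref{gps}). It is {\it maximal} if every Gromov product space with the same boundary and cross-ratio embeds in it isometrically, compatibly with the boundaries (Definition \ref{maxdef}). The main theorem is the following.

\begin{theorem}\label{T2}
Let $Z$ be an antipodal space.

\smallskip
\noindent (1) $\MZ$ is a maximal Gromov product space with boundary $Z$, and $e^{-(\xi|\eta)_\rho}=\rho(\xi,\eta)$ for all $\rho\in\MZ$ and $\xi,\eta\in Z$.

\smallskip
\noindent (2) $\MZ$ is Gromov hyperbolic if and only if $Z$ is quasi-metric. More precisely, $\MZ$ is $(\log K)$-hyperbolic at $\rho$ if and only if $\rho$ is a $K$-quasi-metric.

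\smallskip
\noindent (3) If $Z$ is quasi-metric, then $\MZ$ is boundary continuous, its Gromov boundary is $Z$, and it is a maximal Gromov hyperbolic space.
\end{theorem}

For a Gromov product space $X$, put $\rho_x=e^{-(.|.)_x}$ on $\partial X\times\partial X$. The map $i_X:x\mapsto\rho_x$ is an isometric embedding of $X$ in $\MM(\partial X)$, called the {\it visual embedding}.

\begin{theorem}\label{T3}
A Gromov product space $X$ is maximal if and only if $i_X$ is surjective. If $X$ is hyperbolic, this holds if and only if $X$ is a maximal Gromov hyperbolic space.

Each Moebius homeomorphism between the boundaries of two maximal spaces extends to a unique isometry. The functor $X\mapsto\partial X$ is an equivalence from maximal Gromov product spaces and isometries to antipodal spaces and Moebius homeomorphisms. It restricts to an equivalence from maximal Gromov hyperbolic spaces to quasi-metric antipodal spaces.
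\end{theorem}

\begin{theorem}\label{T4}
For a Gromov product space $X$, the embedding $i_X:X\to\MM(\partial X)$ is an injective hull of $X$, and $X$ is injective if and only if it is maximal. If geodesic triangles in $X$ are $\delta$-thin, then $i_X(X)$ is $2\delta$-dense in $\MM(\partial X)$.
\end{theorem}

\begin{theorem}\label{T5}
The tangent space of $\MZ$ at $\rho$ is the closed linear subspace of $C(Z)$ formed by the functions $v$ with $v(\xi)+v(\eta)=0$ whenever $\rho(\xi,\eta)=1$.
\end{theorem}

These statements contain Theorems 1.1--1.11 of \cite{B24}. They add the exact constant in Theorem \ref{T2}(2), and they have $2\delta$ in Theorem \ref{T4} where \cite{B24} has $7\delta$.

\medskip

The proof in \cite{B24} has four long steps, and we replace each of them.

\begin{itemize}
\item Points of $\MZ$ are produced there by an ODE in $C(Z)$, the antipodal flow, whose existence and convergence occupy section 3 of that paper. Here they come from repeatedly halving an interval (Proposition \ref{retract}).
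\item The compactification is built there from a basis of neighbourhoods, and limits of Gromov products are found by a case analysis. Here it is a subset of $C(Z)$, and both compactness and the limits follow from Lemma \ref{conc}.
\item Hyperbolicity is proved there by contradiction, using Frink's metrization theorem and three lemmas. Here it is one application of the quasi-metric inequality (Proposition \ref{hyp}).
\item The injective hull is identified there through boundary values of extremal functions. Here it is read off from the formula for the distance (Lemma \ref{tight}).
\end{itemize}

No result of \cite{B24} is assumed. Beyond general topology and the Arzela--Ascoli theorem, we use only textbook facts about hyperbolic spaces and injective hulls, which are stated where they are needed.

\medskip

The method comes from the tight spans of Isbell \cite{I} and Dress \cite{D}. The iteration in Proposition \ref{retract} is that of \cite[(1.9)]{D}; see also \cite[Proposition 3.1]{L}. Lemmas \ref{dist} and \ref{tight} are versions of Dress's distance formula. Proposition \ref{hyp} and the density estimate are modelled on the corresponding results for injective hulls in \cite[Proposition 1.3]{L}. Tight spans of distances without the triangle inequality were studied by Hirai \cite{H} and by Bryant, Huber, Moulton and Spillner \cite{BHMS}, who prove injectivity in that setting. Kernels which are infinite on the diagonal, as ours is, appear in the construction of trees from valuated matroids of rank two by Dress and Terhalle; see \cite{DMT}.

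The resemblance between antipodal functions and extremal functions is already noted in \cite{B24}, where Lang is credited with suggesting a link to injective spaces. For finite $Z$, Biswas and Pal Choudhury \cite{BP} gave a shorter proof of injectivity, and described $\MZ$ informally as the injective hull of its boundary. The contribution of this note is to make that viewpoint the starting point for arbitrary $Z$, and to derive the structure at infinity from it in section 4. The definitions, Lemma \ref{deriv} and the formal arguments of section 6 follow \cite{B15,B24}.

\section{Antipodal spaces and the conjugation operator.}

Let $Z$ be a compact metrizable space with at least four points. We write $\|\cdot\|$ for the sup norm on the space $\ell^\infty(Z)$ of bounded functions and on its subspace $C(Z)$.

\begin{definition} {\bf (Antipodal functions)}
A continuous symmetric function $\rho:Z\times Z\to[0,\infty)$ is separating if its zero set is the diagonal. It is antipodal if in addition $\max_\eta\rho(\xi,\eta)=1$ for each $\xi$; a point $\eta$ attaining this maximum is an antipode of $\xi$. Two separating functions are Moebius equivalent if they give the same value to the cross-ratio
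$$
\frac{\rho(\xi,\eta)\rho(\xi',\eta')}{\rho(\xi,\eta')\rho(\xi',\eta)}
$$
of any four distinct points. A homeomorphism of antipodal spaces is Moebius if it preserves cross-ratios.
\end{definition}

\begin{lemma}\label{deriv}
Separating functions $\rho,\alpha$ are Moebius equivalent if and only if
\begin{equation}\label{gmvt}
\rho(\xi,\eta)=e^{(\tau(\xi)+\tau(\eta))/2}\,\alpha(\xi,\eta)
\end{equation}
for some $\tau\in C(Z)$. The function $\tau$ is unique, and is denoted by $\log\frac{d\rho}{d\alpha}$.
\end{lemma}

\begin{pf}
The factors in (\ref{gmvt}) cancel in a cross-ratio. For the converse, put $k=2\log(\rho/\alpha)$ off the diagonal. Equation (\ref{gmvt}) forces
$$
2\tau(\xi)=k(\xi,\eta)+k(\xi,\zeta)-k(\eta,\zeta)
$$
for distinct $\xi,\eta,\zeta$. Equality of cross-ratios says that the right side is unchanged when $\eta$ or $\zeta$ is replaced by a fourth point. So it depends only on $\xi$, and defines a continuous function $\tau$. Adding the formulas for $\tau(\xi)$ and $\tau(\eta)$, with the same third point $\zeta$, gives (\ref{gmvt}).
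\end{pf}

Fix an antipodal function $\alpha$ on $Z$. Let $\MM=\MZ$ be the set of antipodal functions Moebius equivalent to $\alpha$, with the metric $d(\rho,\rho')=\|\log\frac{d\rho'}{d\rho}\|$. We identify $\rho\in\MM$ with $\tau=\log\frac{d\rho}{d\alpha}$. By uniqueness in Lemma \ref{deriv}, this makes $\MM$ a metric subspace of $C(Z)$, in which $\alpha$ is the point $0$. Any other point of $\MM$ could serve as $\alpha$.

\begin{definition} {\bf (Conjugation)}
Let $c=-2\log\alpha:Z\times Z\to[0,\infty]$. The conjugate of $f\in\ell^\infty(Z)$ is
$$
f^*(\xi)=\inf_{\eta\in Z}\,\bigl(c(\xi,\eta)-f(\eta)\bigr).
$$
\end{definition}

Since $c\ge0$ and every point has an antipode, $\|f^*\|\le\|f\|$. Conjugation reverses inequalities and is $1$-Lipschitz. Also, $f\le f^*$ means that $f(\xi)+f(\eta)\le c(\xi,\eta)$ for all $\xi,\eta$.

\begin{lemma}\label{fixed}
We have $\MM=\{f\in\ell^\infty(Z):f=f^*\}$, and $\MM$ is proper.
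\end{lemma}

\begin{pf}
The definition of $f^*$ can be written as
\begin{equation}\label{mult}
e^{-f^*(\xi)/2}=\sup_\eta\,\alpha(\xi,\eta)\,e^{f(\eta)/2}.
\end{equation}
As $\alpha$ is uniformly continuous, the functions $f^*$ with $\|f\|\le R$ form a bounded equicontinuous family. In particular, fixed points of conjugation are continuous. By (\ref{mult}), the function $\rho$ in (\ref{gmvt}) satisfies $\max_\eta\rho(\xi,\eta)=e^{(\tau(\xi)-\tau^*(\xi))/2}$, so it is antipodal exactly when $\tau=\tau^*$. Thus $\MM$ is closed in $C(Z)$ and its bounded subsets are equicontinuous. Properness follows from the Arzela--Ascoli theorem.
\end{pf}

\begin{lemma}\label{dist} {\bf (Distance formula)}
For $\sigma,\tau\in\MM$,
$$
d(\sigma,\tau)=\max(\tau-\sigma)=\max_{\xi,\eta}\,\bigl(\sigma(\xi)+\tau(\eta)-c(\xi,\eta)\bigr).
$$
In particular $d(0,\tau)=\|\tau\|=\max\tau$.
\end{lemma}

\begin{pf}
The second equality holds because $-\sigma(\eta)=\max_\xi(\sigma(\xi)-c(\xi,\eta))$. The last expression is symmetric in $\sigma$ and $\tau$, so $\max(\tau-\sigma)=\max(\sigma-\tau)=\|\tau-\sigma\|$.
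\end{pf}

\section{The averaging retraction and geodesics in $\MZ$.}

\begin{prop}\label{retract}
There is a $1$-Lipschitz retraction $P:\ell^\infty(Z)\to\MM$ such that $f\le Pf\le f^*$ whenever $f\le f^*$.
\end{prop}

\begin{pf}
The map $Qf=\frac12(f+f^*)$ is $1$-Lipschitz and fixes $\MM$ pointwise. Averaging the inequalities $f(\xi)+f^*(\eta)\le c(\xi,\eta)$ and $f^*(\xi)+f(\eta)\le c(\xi,\eta)$ gives $Qf\le(Qf)^*$ for every $f$. If $f\le f^*$, then since conjugation reverses order,
$$
f\le Qf\le(Qf)^*\le f^*.
$$
So from $n=1$ on, the order intervals $[Q^nf,(Q^nf)^*]$ are nested, and each lies in the upper half of the previous one. Their endpoints therefore converge uniformly to a common limit $Pf$, and $(Pf)^*=Pf$. The stated properties pass from $Q^n$ to $P$.
\end{pf}

In this notation the antipodal flow of \cite{B24} is $\dot f=f^*-f$, and $Q$ is its Euler step of length $\frac12$.

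\begin{lemma}\label{step}
Given $\sigma\in\MM$, $\xi\in Z$ and $t\ge0$, there is $\tau\in\MM$ with $d(\sigma,\tau)=\tau(\xi)-\sigma(\xi)=t$.
\end{lemma}

\begin{pf}
Let $f$ equal $\sigma+t$ at $\xi$ and $\sigma-t$ elsewhere. For $\eta\ne\zeta$ we have $f(\eta)+f(\zeta)\le\sigma(\eta)+\sigma(\zeta)\le c(\eta,\zeta)$, and $c=\infty$ on the diagonal. Hence $f\le f^*$, so $\tau=Pf\ge f$. By Lemma \ref{dist},
$$
t\le\tau(\xi)-\sigma(\xi)\le d(\sigma,\tau)=\max(\sigma-\tau)\le t,
$$
and equality holds throughout.
\end{pf}

A metric space is {\it geodesically complete} if each geodesic segment lies in an isometrically embedded line. It is {\it injective} if each $1$-Lipschitz map into it from a subset $A$ of a metric space $B$ has a $1$-Lipschitz extension to $B$.

\begin{pf}[Proof of Theorem \ref{T1}]
The space $\MM$ is proper by Lemma \ref{fixed} and unbounded by Lemma \ref{step}. The map $(\tau,t)\mapsto P(t\tau)$, $0\le t\le1$, contracts it. The path $t\mapsto P((1-t)\sigma+t\tau)$ joins $\sigma$ to $\tau$ and is $d(\sigma,\tau)$-Lipschitz, so it is a geodesic. A $1$-Lipschitz map $F:A\to\MM$ with $A\neq\emptyset$ is extended by $b\mapsto P\bigl(\inf_{a\in A}(F(a)+d(a,b))\bigr)$, the infimum being pointwise on $Z$. So $\MM$ is injective.

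Finally, take a geodesic segment from $\sigma$ to $\tau$, and a maximum point $\xi$ of $\tau-\sigma$. Lemma \ref{step} gives $\tau'$ with $d(\tau,\tau')=\tau'(\xi)-\tau(\xi)=1$. Then $d(\sigma,\tau')\ge\tau'(\xi)-\sigma(\xi)=d(\sigma,\tau)+1$, so the segment followed by a geodesic from $\tau$ to $\tau'$ is again a geodesic. Repeating this at the two ends in turn produces a line.
\end{pf}

\section{Gromov product spaces and the compactification of $\MZ$.}

\begin{definition}\label{gps} {\bf (Gromov product space)}
Let $X$ be proper, geodesic and geodesically complete. We call $X$ a Gromov product space if it has a metrizable compactification $\widehat X=X\sqcup\partial X$ such that each $(.|.)_x$ extends continuously to a function $\widehat X\times\widehat X\to[0,\infty]$ which is infinite exactly at the pairs $(\xi,\xi)$, $\xi\in\partial X$.
\end{definition}

The boundary $\partial X$ is compact, because the locally compact space $X$ is open in $\widehat X$. Expanding the Gromov products gives the identity
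\begin{equation}\label{base}
(y|z)_x=(y|z)_o-(y|x)_o-(z|x)_o+d(o,x).
\end{equation}
Since $0\le(y|x)_o\le d(o,x)$, it suffices to check the definition at one basepoint $o$.

\begin{lemma}\label{unique}
Let $(x_n)$ be a sequence in a Gromov product space $X$.

\smallskip
\noindent (1) It converges to a given $\xi\in\partial X$ if and only if $(x_n|\xi)_o\to\infty$.

\smallskip
\noindent (2) It converges to some point of $\partial X$ if and only if $(x_n|x_m)_o\to\infty$ as $n,m\to\infty$.

\smallskip
\noindent Consequently $\widehat X$ is unique up to equivalence.
\end{lemma}

\begin{pf}
The conditions are necessary by continuity. They are sufficient by compactness: in (1) any accumulation point $z$ has $(z|\xi)_o=\infty$, and in (2) any two accumulation points have $(z|z')_o=\infty$.

Two metrizable compactifications in which the same sequences from $X$ converge are equivalent. Indeed, interleaving two convergent sequences shows that their limits agree in one compactification exactly when they agree in the other. This defines a bijection, which is continuous by a diagonal argument.
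\end{pf}

We now construct such a compactification of $\MM$ on the set $\Mhat=\MM\sqcup Z$. For $\tau\in\MM$ and $\xi\in Z$, define functions on $Z$ by
$$
w_\tau=e^{(\tau-\|\tau\|)/2},\qquad r_\tau=e^{-(\tau+\|\tau\|)/2},\qquad r_\xi=\alpha(\xi,\cdot).
$$
Lemma \ref{dist} gives $\max w_\tau=1$ and $\min r_\tau=e^{-\|\tau\|}$. Thus $\tau=\log\min r_\tau-2\log r_\tau$ is recovered continuously from the positive function $r_\tau$, while $\xi$ is the only zero of $r_\xi$. So $x\mapsto r_x$ is an injection of $\Mhat$ into $C(Z)$, and {\it we give $\Mhat$ the topology induced from $C(Z)$}. This topology is metrizable, and it restricts to the given topologies on $\MM$ and on $Z$.

For nonnegative $u\in C(Z)$ and $x,y\in\Mhat$, put
$$
\pair{\tau,u}=\max(w_\tau u),\qquad \pair{\xi,u}=u(\xi),\qquad G(x,y)=\pair{x,r_y}.
$$
Clearly $G(\xi,\eta)=\alpha(\xi,\eta)$. From (\ref{mult}) and $\tau=\tau^*$ we get
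\begin{equation}\label{G1}
G(\xi,\tau)=r_\tau(\xi)=\max_\eta\,w_\tau(\eta)\,\alpha(\xi,\eta)=G(\tau,\xi).
\end{equation}
By Lemma \ref{dist}, $\max(w_\sigma r_\tau)=e^{(d(\sigma,\tau)-\|\sigma\|-\|\tau\|)/2}$. With (\ref{G1}) this gives the key formula
\begin{equation}\label{G2}
e^{-(\sigma|\tau)_0}=G(\sigma,\tau)=\max_{\xi,\eta}\,w_\sigma(\xi)\,w_\tau(\eta)\,\alpha(\xi,\eta).
\end{equation}
The next lemma says that the weight $w_\tau$ concentrates at a single point when $\tau$ is far from $0$.

\begin{lemma}\label{conc}
Let $\tau_n\in\MM$ with $\|\tau_n\|\to\infty$, and suppose that $\tau_n$ has a maximum point $\xi_n$ with $\xi_n\to\xi$. Then $\pair{\tau_n,u_n}\to u(\xi)$ whenever $u_n\to u$ in $C(Z)$ and $u_n\geq 0$. Moreover $\tau_n\to\xi$ in $\Mhat$.
\end{lemma}

\begin{pf}
By (\ref{G1}), for every $\eta\in Z$,
$$
w_{\tau_n}(\eta)\,\alpha(\xi_n,\eta)\le r_{\tau_n}(\xi_n)=e^{-\|\tau_n\|}.
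$$
Hence $w_{\tau_n}\to0$ uniformly outside each neighbourhood of $\xi$. Since $w_{\tau_n}\le1$ and $w_{\tau_n}(\xi_n)=1$, the first claim follows. If $\eta_n\to\eta$ in $Z$, it gives
$$
r_{\tau_n}(\eta_n)=\pair{\tau_n,r_{\eta_n}}\to r_\eta(\xi)=r_\xi(\eta).
$$
As $Z$ is compact, this means that $r_{\tau_n}\to r_\xi$ uniformly.
\end{pf}

\begin{theorem}\label{comp}
$\MM$ is a Gromov product space with compactification $\Mhat$. For $\sigma\in\MM$ and $\xi,\eta\in Z$,
\begin{equation}\label{values}
2(\sigma|\xi)_0=\|\sigma\|+\sigma(\xi),\qquad 2(\xi|\eta)_\sigma=c(\xi,\eta)-\sigma(\xi)-\sigma(\eta).
\end{equation}
In other words, $e^{-(\xi|\eta)_\rho}=\rho(\xi,\eta)$ for each antipodal function $\rho\in\MZ$.
\end{theorem}

\begin{pf}
Since $Z$ is compact and $\MM$ is proper, every sequence in $\Mhat$ has a subsequence $(x_n)$ of one of three kinds: a convergent sequence in $Z$, a convergent sequence in $\MM$, or a sequence as in Lemma \ref{conc}. In each case $x_n$ converges to some $x\in\Mhat$, and $\pair{x_n,u_n}\to\pair{x,u}$ whenever $0\le u_n\to u$ uniformly. Thus $\Mhat$ is compact and, taking $u_n=r_{y_n}$ with $y_n\to y$, we see that $G$ is continuous.

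Given $\xi\in Z$, Lemma \ref{step} provides $\tau_n\in\MM$ with $\|\tau_n\|=\tau_n(\xi)=n$, and $\tau_n\to\xi$ by Lemma \ref{conc}. So $\MM$ is dense. By (\ref{G2}), $-\log G$ is a continuous extension of $(.|.)_0$, and it is infinite exactly on the diagonal of $Z$. The first formula in (\ref{values}) is (\ref{G1}). The second follows from the first and (\ref{base}).
\end{pf}

\begin{prop}\label{functor}
The compactification $\MZ\sqcup Z$ does not depend on the choice of $\alpha\in\MZ$. If $f:Z_1\to Z_2$ is a Moebius homeomorphism, then $f_*\rho=\rho\circ(f^{-1}\times f^{-1})$ defines an isometry $f_*:\MM(Z_1)\to\MM(Z_2)$ which extends continuously to the boundary by $f$.
\end{prop}

\begin{pf}
By Lemma \ref{unique}(1) and (\ref{values}), a sequence $\rho_n\in\MZ$ tends to $\xi$ if and only if
$$
d(\alpha,\rho_n)+\log\frac{d\rho_n}{d\alpha}(\xi)\to\infty.
$$
Replacing $\alpha$ by $\beta$ changes this expression by at most $2d(\alpha,\beta)$, which proves the first claim. For the second, use $\alpha$ on $Z_1$ and $f_*\alpha$ on $Z_2$. Then $f_*$ is the map $\tau\mapsto\tau\circ f^{-1}$, and it carries the whole construction for $Z_1$ to that for $Z_2$.
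\end{pf}

\section{Gromov hyperbolicity of $\MZ$ for quasi-metric $Z$.}

A function $\rho$ is a {\it $K$-quasi-metric}, where $K\geq1$, if $\rho(\xi,\eta)\le K\max(\rho(\xi,\zeta),\rho(\zeta,\eta))$ for all $\xi,\eta,\zeta$. We call $Z$ {\it quasi-metric} if $\alpha$ has this property for some $K$. By (\ref{gmvt}), this does not depend on the choice of $\alpha\in\MZ$. A metric space is {\it $\delta$-hyperbolic at $o$} if
$$
(x|y)_o\ge\min\bigl((x|z)_o,(z|y)_o\bigr)-\delta
$$
for all $x,y,z$. It is {\it Gromov hyperbolic} if this holds for some $o$ and $\delta$, in which case it holds at every basepoint with $2\delta$ \cite[III.H.1]{BH}.

\begin{prop}\label{hyp}
$\MZ$ is $(\log K)$-hyperbolic at $\alpha$ if and only if $\alpha$ is a $K$-quasi-metric.
\end{prop}

\begin{pf}
The first condition says that $G(\sigma,\tau)\le K\max(G(\sigma,\theta),G(\theta,\tau))$ for all $\sigma,\tau,\theta\in\MM$. This inequality passes to $Z$ by continuity, and there $G=\alpha$. Conversely, let $\alpha$ be a $K$-quasi-metric. Choose $\xi,\eta$ attaining the maximum in (\ref{G2}), and $\zeta$ with $w_\theta(\zeta)=1$. As the weights are at most $1$,
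\begin{align*}
G(\sigma,\tau)&=w_\sigma(\xi)w_\tau(\eta)\alpha(\xi,\eta)\\
&\le K\max\bigl(w_\sigma(\xi)w_\theta(\zeta)\alpha(\xi,\zeta),\ w_\theta(\zeta)w_\tau(\eta)\alpha(\zeta,\eta)\bigr)\\
&\le K\max\bigl(G(\sigma,\theta),G(\theta,\tau)\bigr),
\end{align*}
as required.
\end{pf}

To compare boundaries we use the following standard facts \cite[III.H.3]{BH}. The Gromov compactification $\overline X$ of a proper geodesic hyperbolic space is metrizable. A sequence in $X$ converges to a boundary point if and only if $(x_n|x_m)_o\to\infty$, and two such sequences have the same limit if and only if $(x_n|y_n)_o\to\infty$.

Such a space is {\it boundary continuous} if its Gromov products extend continuously to $\overline X\times\overline X$. As in \cite{BP}, we call it {\it good} if it is boundary continuous and geodesically complete.

\begin{lemma}\label{good}
The good hyperbolic spaces are exactly the hyperbolic Gromov product spaces, and for these $\widehat X=\overline X$.
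\end{lemma}

\begin{pf}
If $X$ is good, then $\overline X$ satisfies Definition \ref{gps} by the facts just quoted. If $X$ is a hyperbolic Gromov product space, Lemma \ref{unique}(2) shows that the same sequences from $X$ converge in $\widehat X$ and in $\overline X$. The two compactifications are then equivalent, as in the proof of that lemma, so $X$ is boundary continuous.
\end{pf}

\section{The visual embedding and maximal spaces.}

Let $X$ be a Gromov product space, and recall that $\rho_x=e^{-(.|.)_x}$ on $\partial X\times\partial X$.

\begin{prop}\label{visual}
The functions $\rho_x$ are antipodal and Moebius equivalent to one another. The map $i_X:X\to\MM(\partial X)$, $x\mapsto\rho_x$, is an isometric embedding, and it extends continuously by the identity of $\partial X$.
\end{prop}

\begin{pf}
We first note that
\begin{equation}\label{opposite}
\hbox{for $x\in\widehat X$ and $y\in X$ there is $\xi\in\partial X$ with $(x|\xi)_y=0$.}
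\end{equation}
If $x\in X$, take an accumulation point at infinity of a geodesic ray from $x$ through $y$. The case $x\in\partial X$ follows by approximation, since $\partial X$ is compact. In particular each $\rho_y$ is antipodal.

Fix $o\in X$, take $\alpha=\rho_o$, and put
$$
\tau_x(\xi)=2(x|\xi)_o-d(o,x)=\lim_{z\to\xi}\,\bigl(d(o,z)-d(x,z)\bigr).
$$
By (\ref{base}), $2(\xi|\eta)_x=2(\xi|\eta)_o-\tau_x(\xi)-\tau_x(\eta)$. So $\rho_x$ is the point of $\MM(\partial X)$ represented by $\tau_x$. Next,
$$
\tau_y(\xi)-\tau_x(\xi)=\lim_{z\to\xi}\,\bigl(d(x,z)-d(y,z)\bigr)=d(x,y)-2(x|\xi)_y.
$$
By (\ref{opposite}) the maximum over $\xi$ is $d(x,y)$, so $i_X$ is isometric by Lemma \ref{dist}. Hence $\|\tau_x\|=d(o,x)$ and $r_{\tau_x}=e^{-(x|\cdot)_o}$. As $x\to\xi$, this function tends to $r_\xi=e^{-(\xi|\cdot)_o}$, uniformly because $\partial X$ is compact. That is, $i_X(x)\to\xi$.
\end{pf}

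We say that $F:X\to Y$ {\it extends} $f:\partial X\to\partial Y$ if together they form a continuous map $\widehat X\to\widehat Y$. If $F$ is an isometric embedding and $f$ is a homeomorphism, then passing to the limit in $(F(y)|F(z))_{F(x)}=(y|z)_x$ shows that $f$ is Moebius and that
\begin{equation}\label{natural}
i_Y\circ F=f_*\circ i_X.
\end{equation}
In particular $f$ determines $F$.

\begin{definition}\label{maxdef} {\bf (Maximal spaces)}
A Gromov product space $X$ is maximal if, for each Gromov product space $Y$, each Moebius homeomorphism $\partial Y\to\partial X$ extends to an isometric embedding $Y\to X$. A good hyperbolic space $X$ is a maximal Gromov hyperbolic space if this holds for each good hyperbolic space $Y$.
\end{definition}

\begin{pf}[Proof of Theorem \ref{T2}]
If $g:\partial Y\to Z$ is a Moebius homeomorphism, then $g_*\circ i_Y:Y\to\MZ$ is an isometric embedding extending $g$, by Propositions \ref{functor} and \ref{visual}. With Theorem \ref{comp} this proves (1). Part (2) is Proposition \ref{hyp}, since any $\rho\in\MZ$ may be taken as $\alpha$. Part (3) follows from (1), (2) and Lemma \ref{good}.
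\end{pf}

\begin{pf}[Proof of Theorem \ref{T3}]
If $i_X$ is surjective, its extension to $\widehat X$ is a homeomorphism, and $X$ inherits maximality from $\MM(\partial X)$. If $X$ is also hyperbolic, it is then a maximal Gromov hyperbolic space by Lemma \ref{good}.

Conversely, let $X$ be maximal in either sense. If $X$ is hyperbolic, the hyperbolicity inequality passes to the boundary, so $\rho_o$ is a quasi-metric and $\MM(\partial X)$ is a good hyperbolic space. In both cases, therefore, the identity of $\partial X$ extends to an isometric embedding $F:\MM(\partial X)\to X$. The visual embedding of $\MM(\partial X)$ is the identity by Theorem \ref{comp}. So (\ref{natural}) reads $i_X\circ F=\mathrm{id}$, and $i_X$ is surjective.

If $X,Y$ are maximal and $f:\partial X\to\partial Y$ is a Moebius homeomorphism, then $i_Y^{-1}\circ f_*\circ i_X$ is an isometry extending $f$. It is the only one, by (\ref{natural}). In the other direction, every isometry $X\to Y$ has a boundary homeomorphism by Lemma \ref{unique}, and this homeomorphism is Moebius. Thus the boundary functor is fully faithful. Every antipodal space $Z$ is the boundary of the maximal space $\MZ$, so the functor is an equivalence. By Theorem \ref{T2}(2), hyperbolic spaces correspond to quasi-metric boundaries.
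\end{pf}

\section{Gromov product spaces and injective hulls.}

An isometric embedding $X\subset E$ is an {\it injective hull} if $E$ is injective and every $1$-Lipschitz map from $E$ to a metric space which is isometric on $X$ is isometric on $E$. Any two injective hulls are isometric over $X$, and Isbell's space $E(X)$ of extremal functions is one \cite[Theorem 3.3]{L}.

Let $X$ be a Gromov product space. We regard it as a subspace of $\MM=\MM(\partial X)$ by means of $i_X$, with a basepoint $o\in X$ corresponding to $0$.

\begin{lemma}\label{tight}
For $\sigma,\tau\in\MM$,
$$
d(\sigma,\tau)=\sup_{x,y\in X}\,\bigl(d(x,y)-d(x,\sigma)-d(y,\tau)\bigr).
$$
\end{lemma}

\begin{pf}
The supremum is at most $d(\sigma,\tau)$ by the triangle inequality. The expression inside it equals
$$
\bigl(2(x|\sigma)_0-\|\sigma\|\bigr)+\bigl(2(y|\tau)_0-\|\tau\|\bigr)-2(x|y)_0.
$$
As $x\to\xi$ and $y\to\eta$, this tends to $\sigma(\xi)+\tau(\eta)-c(\xi,\eta)$, by Proposition \ref{visual} and Theorem \ref{comp}. Now choose $\xi,\eta$ attaining the maximum in Lemma \ref{dist}.
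\end{pf}

\begin{pf}[Proof of Theorem \ref{T4}]
The space $\MM$ is injective by Theorem \ref{T1}. If $L$ is $1$-Lipschitz on $\MM$ and isometric on $X$, then
$$
d(L\sigma,L\tau)\ge d(x,y)-d(x,\sigma)-d(y,\tau)
$$
for all $x,y\in X$, so $L$ is isometric by Lemma \ref{tight}. Thus $\MM$ is an injective hull of $X$. If $X$ is injective, there is a $1$-Lipschitz retraction $\MM\to X$. It must be isometric, so $X=\MM$. Conversely, if $X=\MM$ then $X$ is injective. By Theorem \ref{T3}, injectivity and maximality are therefore equivalent.

Now suppose that triangles in $X$ are $\delta$-thin, meaning that each side lies within distance $\delta$ of the union of the other two. Let $\tau\in\MM$ and $\epsilon>0$. Lemma \ref{tight} with $\sigma=\tau$ gives $x,y\in X$ such that
$$
d(x,\tau)+d(\tau,y)\le d(x,y)+\epsilon.
$$
On a geodesic $[x,y]\subset X$ choose $p$ with $d(x,p)\le d(x,\tau)$ and $d(y,p)\le d(y,\tau)$. Then $d(x,\tau)\le d(x,p)+\epsilon$, and likewise for $y$. For any $z\in X$, the point $p$ is within $\delta$ of $[x,z]$ or $[y,z]$, say of the former. Hence
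$$
d(x,p)+d(p,z)\le d(x,z)+2\delta\le d(x,p)+\epsilon+d(\tau,z)+2\delta.
$$
Lemma \ref{tight} with $\sigma=p$ now gives
$$
d(p,\tau)\le\sup_{z\in X}\,\bigl(d(p,z)-d(\tau,z)\bigr)\le2\delta+\epsilon.
$$
Since $\epsilon$ is arbitrary and $X$ is proper, some point of $X$ is within $2\delta$ of $\tau$.
\end{pf}

\section{Tangent spaces of $\MZ$.}

The {\it tangent space} at $\rho\in\MZ$ is the set of derivatives at $t=0$ of those curves in $\MZ\subset C(Z)$ which pass through $\rho$ at $t=0$ and are differentiable there. Changing $\alpha$ only translates $\MZ$ in $C(Z)$, so we may take $\alpha=\rho$. Call $v\in C(Z)$ {\it odd} if $v(\xi)+v(\eta)=0$ whenever $c(\xi,\eta)=0$. The odd functions form a closed linear subspace of $C(Z)$.

\begin{pf}[Proof of Theorem \ref{T5}]
Let $\tau_t$ be a curve in $\MM$ with $\tau_0=0$ and derivative $v$ at $t=0$. If $c(\xi,\eta)=0$, then $\tau_t(\xi)+\tau_t(\eta)\le0$, with equality at $t=0$. Differentiating shows that $v$ is odd.

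Conversely, let $v$ be odd and let $\epsilon>0$. On the compact set where $|v(\xi)+v(\eta)|\ge\epsilon$, the function $c$ has a positive lower bound. So for all sufficiently small $|t|$,
$$
tv(\xi)+tv(\eta)\le c(\xi,\eta)+\epsilon|t|\qquad\hbox{for all }\xi,\eta.
$$
Hence $g=tv-\epsilon|t|$ satisfies $g\le g^*$. If $\eta$ is an antipode of $\xi$, then $g^*(\xi)\le-g(\eta)=tv(\xi)+\epsilon|t|$. Proposition \ref{retract} therefore gives $\|Pg-tv\|\le\epsilon|t|$, and since $P$ is $1$-Lipschitz, $\|P(tv)-tv\|\le2\epsilon|t|$. Thus $t\mapsto P(tv)$ is a curve in $\MM$ through $0$ with derivative $v$.
\end{pf}

\end{document}
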